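\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{cite}
\usepackage[margin=1.05in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\newcommand{\jp}{\langle\xi\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{A Short Proof of the Nonlinear Stability and\\ Instability of Plasma Boundary Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
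\maketitle

\begin{abstract}
Suzuki, Takayama and Zhang studied weak plasma sheaths for the Vlasov--Poisson system on a half-line. They proved stability, in a sufficiently cold or sufficiently fast plasma, when the perturbing ions move toward the absorbing wall, and instability when they move away from it. We give a short proof of both theorems, including the existence and uniqueness of solutions. When the Maxwellian at infinity is cut off monotonically, our proof of stability needs only the strict kinetic Bohm criterion.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] Vlasov--Poisson system, sheath, kinetic Bohm criterion, asymptotic stability.
\item[{\it 2020 Mathematics Subject Classification:}] 35Q83, 35B35, 76X05.
\end{description}

\section{Introduction}

A wall in contact with a plasma collects electrons faster than ions, and is then screened by a positively charged layer, the \emph{sheath}. Such a layer can be stationary only if the ions arrive fast enough. This is the criterion of Bohm \cite{Bohm}, whose kinetic form is discussed in \cite{BT,Riemann}. We are concerned with the stability of the sheath in the kinetic description.

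The ion distribution $F=F(t,x,\xi)$ and the electrostatic potential $-\Phi(t,x)$, where $t>0$, $x>0$ and $\xi=(\xi_1,\xi')\in\R^3$, obey
\begin{subequations}\label{VP}
\begin{gather}
\pd_tF+\xi_1\pd_xF+\pd_x\Phi\,\pd_{\xi_1}F=0,\qquad
\pd_{xx}\Phi=\int_{\R^3}F\,d\xi-n_e(\Phi),
\\
F|_{t=0}=F_0,\qquad F|_{x=0,\,\xi_1>0}=0,\qquad \Phi|_{x=0}=\Phi_b>0,
\\
(F,\Phi)\to(F_\infty,0)\quad\text{as }x\to\infty.
\end{gather}
\end{subequations}
The electron density $n_e\in C^2(\R)$ satisfies $n_e(0)=1$, $n_e'(0)=-1$ and $n_e'<0$; the standard example is $e^{-\Phi}$. The boundary condition on $F$ says that the wall absorbs every ion and emits none.

Let us recall earlier work. For the Euler--Poisson system, the stability of the sheath was proved by weighted energy methods in \cite{Suzuki,NOS}. Suzuki--Takayama \cite{ST} determined when \eqref{VP} has a stationary solution. Suzuki--Takayama--Zhang \cite{STZ} then proved the stability and instability theorems which are our subject; we know of no other proof of them. Related problems have been treated by estimating the exit times of characteristics: see Kim \cite{Kim} for a half-space with gravity, and Badsi \cite{Badsi} for small sheath equilibria on a bounded interval. In \eqref{VP} the exit times are unbounded and the equilibrium is not small. Badsi--Grosse \cite{BG} studied well-posedness with a floating wall potential.

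In this paper we prove the two theorems of \cite{STZ}, in the same function spaces and under weaker hypotheses. Three things make the argument short.
\begin{enumerate}[(1)]
\item The stability mechanism is isolated in one \emph{linear} inequality for the potential (Lemma~\ref{key}). The suitably normalized response of the ions of each velocity lies in one fixed ball of a Hilbert space, and we average over the velocity. The sheath profile and all nonlinear terms are then source terms, for which rough bounds suffice. This replaces the coupled nonlinear energy estimate of \cite{STZ}, in which the constants have to be tracked.
\item The work done by the field changes the velocity of an ion only slightly, however long the ion travels (Lemma~\ref{drift}). This replaces all the arguments of \cite{STZ} that locate supports by integrating over specially designed regions.
\item One contraction, on an arbitrary time interval, solves the Vlasov equation and the nonlinear Poisson equation together. Local solutions need not be restarted, and no maximum principle is used.
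\end{enumerate}

Several ingredients are borrowed. The weight $e^{\beta x}$ comes from \cite{Suzuki,NOS,STZ}. From \cite[Lemma 6.2]{STZ} we take the idea of pairing in $H^1$, so that $\pd_{xx}\phi-\phi$ appears, and then using the continuity equation. Writing a closed linear equation for the field, with everything else as a source, is customary in the theory of Landau damping \cite{Penrose,MV,HNR}. Our average over velocities is a weighted form of the classical free energy of a single-humped distribution \cite{Gardner,HMRW}. Apart from textbook facts, the only result we use without proof is the existence of the stationary solution \cite{ST}, which is also the starting point of \cite{STZ}.

Section~\ref{S2} states the theorems, and Section~\ref{S3} reduces them to three propositions. After the preliminaries of Section~\ref{S4}, these are proved in Sections~\ref{S5}, \ref{S6} and \ref{S7}. Appendix~\ref{SA} checks our stability condition in the regimes of \cite{STZ}.

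\medskip
\noindent
{\bf Notation.}
We write $\R_+=(0,\infty)$, $\nabla=\nabla_{x,\xi}$ and $\jp^2=1+|\xi|^2$, and $\chi$ is the indicator function of $\R_+$. For $\beta\in(0,1)$, the space $H^k_\beta$ over $\R_+$ or $\R_+\times\R^3$ has the norm given by
\[
\|w\|_k^2:=\sum_{|\alpha|\le k}\int e^{\beta x}|\pd^\alpha w|^2,\qquad \|w\|:=\|w\|_0 ,
\]
which is equivalent to $\|e^{\beta x/2}w\|_{H^k}$. The solution spaces of \cite{STZ} are $\cY(T):=C([0,T];H^3_\beta)$ and
\[
\cX(T):=\left\{f\in C([0,T];H^1_\beta)\ \left|\
\begin{array}{l}
(1+|\xi_1|)^{-1}f\in C^1([0,T];H^0_\beta),\\[2pt]
|\xi_1|^{1/2}(f,\nabla f)\in L^2(0,T;H^0_\beta)
\end{array}\right.\right\},
\]
where $[0,T]$ means $[0,\infty)$ if $T=\infty$. The conditions at $x=\infty$ are built into these spaces.

\section{Main Results}\label{S2}

As in \cite{STZ}, fix $r,\sigma>0$ and a nonnegative $\psi\in C^\infty(\R)$ with $\psi=0$ on $[-r,\infty)$ and $\psi=1$ on $(-\infty,-r-\sigma]$. For $u<-r-2\sigma$ and $\theta>0$, the end state is
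\[
F_\infty(\xi):=M(\xi)\psi(\xi_1),\qquad
M(\xi):=\frac{\rho}{(2\pi\theta)^{3/2}}\exp\Bigl(-\frac{|\xi-(u,0,0)|^2}{2\theta}\Bigr),
\]
where $\rho$ is determined by the neutrality condition $\int F_\infty\,d\xi=1$. Put $\bar F(v):=\int_{\R^2}F_\infty(v,\xi')\,d\xi'$ and
\[
b:=\int\frac{\bar F(v)}{v^2}\,dv=\int\Bigl(\frac1v-\frac1u\Bigr)\bar F'(v)\,dv,\qquad
B:=\int\Bigl|\Bigl(\frac1v-\frac1u\Bigr)\bar F'(v)\Bigr|\,dv .
\]
Then $0<b\le B$. The strict kinetic Bohm criterion is $b<1$.

\begin{pro}[{\cite[Theorem 2.2]{ST}}]\label{stationary}
Let $b<1$. For all sufficiently small $\Phi_b>0$, the problem \eqref{VP} has exactly one stationary solution $(F^s,\Phi^s)$ with $F^s\ge0$ and $\pd_x\Phi^s<0$. It is classical, $\Phi^s\in C^2(\overline{\R_+})$, and $F^s(x,\xi)=G(\Phi^s(x),\xi)$, where
\[
G(p,\xi):=F_\infty\bigl(-\sqrt{\xi_1^2-2p},\,\xi'\bigr)\ \text{ if }\xi_1<-\sqrt{2p},\qquad G(p,\xi):=0\ \text{ otherwise}.
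\]
\end{pro}

In particular $0<\Phi^s\le\Phi_b$ and $\supp F^s\subset\{\xi_1\le-r\}$. The first theorem concerns ions moving toward the wall. Its hypothesis \eqref{cond} implies $b<1$.

\begin{thm}[Nonlinear stability]\label{main1}
Suppose that
\begin{equation}\label{cond}
B^2<b.
\end{equation}
This holds in each of the following cases, for suitable positive constants $\theta_*$ and $u_*$:
\begin{enumerate}[(i)]
\item $|u|>1$ and $\theta\le\theta_*(\psi,u)$;
\item $|u|\ge u_*(\psi,\theta)$;
\item $\psi$ is nonincreasing and $b<1$.
\end{enumerate}
Let $\ve\in(0,r/2)$. Then there are $\beta\in(0,1)$ and $\delta_0,\gamma,C>0$ with the following property. If
\[
\supp F_0\subset\{\xi_1\le-r+\ve\},\qquad \Phi_b+\|M^{-1/2}(F_0-F^s)\|_1\le\delta_0,
\]
then \eqref{VP} has a unique solution with $(M^{-1/2}(F-F^s),\Phi-\Phi^s)\in\cX(\infty)\times\cY(\infty)$. It satisfies $\supp F\subset\{\xi_1\le-r+2\ve\}$ and, for $t\ge0$,
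\[
\|M^{-1/2}(F-F^s)(t)\|_1+\|(\Phi-\Phi^s)(t)\|_3\le Ce^{-\gamma t/2}\|M^{-1/2}(F_0-F^s)\|_1 .
\]
\end{thm}

\begin{rem}
Cases (i) and (ii) give \cite[Theorem 2.3]{STZ}, where $r-2\ve\ge1$ is also assumed in case (i). Case (iii) is not covered there. No monotone stationary solution exists for $b>1$ \cite{ST}, so for weak sheaths and nonincreasing $\psi$ only the borderline value $b=1$ is left out.
\end{rem}

The second theorem concerns ions moving away from the wall. It contains \cite[Theorem 2.5]{STZ} and the extension stated in \cite[Remark 2.6]{STZ}.

\begin{thm}[Nonlinear instability]\label{main2}
Let $\beta\in(0,1)$, $b<1$ and $0<R_1<R_2$. Suppose that
\begin{gather*}
\supp g_0\subset\{\xi_1\le-r\}\cup\{R_1\le\xi_1\le R_2\},\\
\|g_0\|_1=1,\qquad g_0|_{x=0,\,\xi_1>0}=0,\qquad \chi(\xi_1)g_0\ne0 .
\end{gather*}
Then there is $\eta_0>0$ such that, for every small $\delta>0$, the problem \eqref{VP} with $\Phi_b=\delta$ and $F_0=F^s+\delta M^{1/2}g_0$ has a solution satisfying, for some finite $T>0$,
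\[
(M^{-1/2}(F-F^s),\Phi-\Phi^s)\in\cX(T)\times\cY(T),\qquad \|M^{-1/2}(F-F^s)(T)\|_1\ge\eta_0 .
\]
\end{thm}

\section{Reformulation and Reduction}\label{S3}

Assume $b<1$ and set
\begin{gather*}
g:=F-F^s,\qquad f:=M^{-1/2}g,\qquad \phi:=\Phi-\Phi^s,\\
E:=\pd_x(\Phi^s+\phi),\qquad \cD:=\pd_t+\xi_1\pd_x+E\pd_{\xi_1}.
\end{gather*}
The Vlasov equation becomes
\begin{equation}\label{geq}
\cD g=-\pd_x\phi\,\pd_{\xi_1}F^s .
\end{equation}
Hence \eqref{VP} is equivalent to
\begin{gather}
\cD f=aEf+h,\qquad f|_{t=0}=f_0,\qquad f|_{x=0,\,\xi_1>0}=0,
\label{feq}\\
\pd_{xx}\phi-\phi=\int M^{1/2}f\,d\xi+\cN(\phi),\qquad \phi|_{x=0}=0,
\label{peq}
\end{gather}
where $f_0:=M^{-1/2}(F_0-F^s)$ and
\[
a:=\frac{\xi_1-u}{2\theta},\qquad h:=-\frac{\pd_{\xi_1}F^s}{M^{1/2}}\,\pd_x\phi,\qquad
\cN(\phi):=n_e(\Phi^s)-n_e(\Phi^s+\phi)-\phi .
\]

To treat both theorems at once, fix parameters
\begin{equation}\label{param}
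\beta\in(0,1),\qquad \ve\in(0,r],\qquad R\ge-r,\qquad c<-R-\ve .
\end{equation}
We call $f_0\in H^1_\beta$ \emph{admissible} if it is supported in $\{|\xi_1|\ge\ve,\ \xi_1\le R\}$ and $f_0|_{x=0,\,\xi_1>0}=0$. On a finite time interval $[0,T]$ we use the norms with weight $e^{\beta(x+ct)}$,
\[
\tn{w}_k^2:=\int_0^Te^{\beta ct}\|w(t)\|_k^2\,dt,\qquad \tn{w}:=\tn{w}_0 .
\]
From now on $\Phi_b\le\eta$, where $\eta\in(0,1]$ is small. The constants $C$ and $C_0$, and the smallness required of $\eta$, depend only on $n_e,\psi,u,\theta$ and \eqref{param}. They do not depend on $T$, $\Phi_b$ or $f_0$, and $C$, $C_0$ do not depend on $\eta$. Constants $C_T$ may also depend on $T$.

The first proposition says that the solution exists until its norm reaches a fixed size, and that it is controlled by its potential.

\begin{pro}\label{solv}
There is $C_0\ge1$ such that the following holds for all small $\eta$. Let $f_0$ be admissible and $\|f_0\|_1<\eta_0:=\eta/(4C_0)$. Then there is $T_*\in(0,\infty]$ such that \eqref{feq}--\eqref{peq} has a unique solution in $\cX(T)\times\cY(T)$ for every finite $T\le T_*$, with $\|f(t)\|_1<\eta_0$ for $t<T_*$, and $\|f(T_*)\|_1=\eta_0$ if $T_*<\infty$. On $[0,T]$ it satisfies
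\begin{gather}
\supp f\subset\{\xi_1\le R+\ve\},
\label{supp}\\
\sup_{t\le T}e^{\beta ct}\|f(t)\|_1^2+\tn{(1+|\xi_1|)^{1/2}(f,\nabla f)}^2\le C\bigl(\|f_0\|_1^2+\tn{\phi}_2^2\bigr),
\label{energy}\\
\|\phi(t)\|_3\le2C_0\|f(t)\|_1\le\eta/2 .
\label{phif}
\end{gather}
\end{pro}

The next two propositions refer to this solution, with $\eta$ small.

\begin{pro}\label{apriori1}
Assume \eqref{cond}, and let $\ve\in(0,r/2)$ and $R=-r+\ve$. One can choose $\beta\in(0,1)$ and $c\in(0,r-2\ve)$ so that
\begin{equation}\label{closing}
\tn{\phi}_2\le C\|f_0\|+C\eta\tn{f}_1 .
\end{equation}
\end{pro}

\begin{pro}\label{apriori2}
For any parameters \eqref{param}, we have
$\|f(t)\|\ge C^{-1}e^{\beta\ve t/4}\|\chi(\xi_1)M^{1/2}f_0\|$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{main1}]
Appendix~\ref{SA} shows that each of (i)--(iii) implies \eqref{cond}. Take the parameters of Proposition~\ref{apriori1}. Then $f_0$ is admissible, because $-r+\ve\le-\ve$. Insert \eqref{closing} into \eqref{energy}, and fix $\eta$ so small that the term $C\eta^2\tn{f}_1^2$ is absorbed. The left side of \eqref{energy} is then at most $C\|f_0\|_1^2$ for every finite $T\le T_*$. Since $c>0$, for small $\delta_0$ this gives $\|f(t)\|_1\le\eta_0/2$, so $T_*=\infty$. Letting $T\to\infty$ and using \eqref{supp} and \eqref{phif}, we obtain all the assertions with $\gamma=\beta c$.
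\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\ve=\min\{r,R_1\}$, $R=R_2$ and $c=-R-\ve-1$, and fix a small $\eta$. For $\delta<\eta_0$, Proposition~\ref{solv} applies to $f_0=\delta g_0$ and $\Phi_b=\delta$. Proposition~\ref{apriori2} excludes $T_*=\infty$, so we may take $T=T_*$.
\end{proof}

\section{Preliminaries}\label{S4}

\subsection{Estimates on the stationary solution}

\begin{lem}\label{Fs}
We have $|\pd_x\Phi^s|+|\pd_{xx}\Phi^s|\le C\Phi_b$ and
\[
|\pd_{\xi_1}F^s|+|\nabla\pd_{\xi_1}F^s|\le C\jp^2M,\qquad
|\pd_{\xi_1}(F^s-F_\infty)|\le C\Phi_b\jp^2M .
\]
\end{lem}

\begin{proof}
Let $0\le p\le1$. On $\supp G$ we have $\xi_1\le\zeta:=-\sqrt{\xi_1^2-2p}\le-r$, so the first and second derivatives of $\zeta$ in $(p,\xi_1)$ are bounded there. Also $(\zeta-u)^2\ge(\xi_1-u)^2-2p$, whence $M(\zeta,\xi')\le CM(\xi)$. Thus $G$ and its derivatives in $(p,\xi)$ up to order two are bounded by $C\jp^2M$. Since $G(0,\cdot)=F_\infty$, it follows that $F^s-F_\infty$ and its $\xi_1$-derivative are bounded by $C\Phi_b\jp^2M$. Therefore
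\[
\pd_{xx}\Phi^s=\int(F^s-F_\infty)\,d\xi+1-n_e(\Phi^s)=O(\Phi_b),
\]
and $\pd_x\Phi^s=O(\Phi_b)$ by interpolation with $|\Phi^s|\le\Phi_b$. The chain rule gives the remaining bound.
\end{proof}

\subsection{Elliptic estimates}

For functions on $\R_+$, integrating $\pd_x(w^2)$ over $(x,\infty)$ gives
\begin{equation}\label{sob}
e^{\beta x}w(x)^2\le2\|w\|\,\|\pd_xw\|\le\|w\|_1^2 .
\end{equation}
Let $\cK:=\{\phi\in H^3_\beta\mid\|\phi\|_3\le\eta\}$. We write \eqref{peq} as $\phi=\Lambda(f,\phi)$, where
\[
\Lambda(f,\phi):=(\pd_{xx}-1)^{-1}\Bigl(\int M^{1/2}f\,d\xi+\cN(\phi)\Bigr)
\]
and the inverse is taken with the Dirichlet condition.

\begin{lem}\label{ell}
Let $\eta$ be small. For $f,\tilde f\in H^1_\beta$, $\phi,\tilde\phi\in\cK$ and $k=0,1$,
\begin{equation}\label{Lip}
\|\Lambda(f,\phi)-\Lambda(\tilde f,\tilde\phi)\|_{k+2}\le C\Bigl\|\int M^{1/2}(f-\tilde f)\,d\xi\Bigr\|_k+\frac12\|\phi-\tilde\phi\|_k .
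\end{equation}
In particular, for some $C_0\ge1$,
\begin{equation}\label{bound}
\|\Lambda(f,\phi)\|_3\le C_0\|f\|_1+\tfrac12\|\phi\|_3 .
\end{equation}
Moreover, for given $f$, the problem \eqref{peq} has at most one solution in all of $H^2_\beta$.
\end{lem}

\begin{proof}
The Green function $-\frac12(e^{-|x-y|}-e^{-x-y})$ and its $x$-derivative are bounded by $e^{-|x-y|}$. Since $\beta/2<1$, Young's inequality and the equation show that $(\pd_{xx}-1)^{-1}$ is bounded from $H^k_\beta$ to $H^{k+2}_\beta$. Next,
\[
\cN(\phi)-\cN(\tilde\phi)=-(\phi-\tilde\phi)\int_0^1\bigl\{1+n_e'(\Phi^s+s\phi+(1-s)\tilde\phi)\bigr\}\,ds .
\]
The integral and its $x$-derivative are $O(\eta)$, by $n_e'(0)=-1$, Lemma~\ref{Fs} and \eqref{sob}. Hence
\begin{equation}\label{N}
\|\cN(\phi)-\cN(\tilde\phi)\|_k\le C\eta\|\phi-\tilde\phi\|_k ,
\end{equation}
and \eqref{Lip} and \eqref{bound} follow. Finally, the difference $w$ of two solutions of \eqref{peq} satisfies $w\,\pd_{xx}w\ge0$, because $n_e'<0$. Integration by parts gives $w=0$.
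\end{proof}

\subsection{Characteristics}

Let $\cK_T$ be the set of $\phi\in C([0,T];H^2_\beta)$ with values in $\cK$, and let $\phi\in\cK_T$. By \eqref{sob}, the field $E$ and its derivative $\pd_xE$ are continuous in $(t,x)$, and $|E|\le-\pd_x\Phi^s+\eta e^{-\beta x/2}$. Extend $E$ to $x<0$ by $3E(t,-x)-2E(t,-2x)$, which keeps $E$ and $\pd_xE$ continuous. Then
\begin{equation}\label{field}
|E|+|\pd_xE|\le C\eta,\qquad I:=\int_\R\sup_{t\le T}|E(t,x)|\,dx\le C\eta .
\end{equation}
The characteristic equations $\dot X=V$, $\dot V=E(t,X)$ define an area-preserving $C^1$ flow on $\R^2$.

\begin{lem}\label{drift}
If \eqref{field} holds and $\eta$ is small, every characteristic satisfies $|V(t)-V(s)|\le\ve/2$ for all $s,t\in[0,T]$.
\end{lem}

\begin{proof}
If $V$ has no zero between $s$ and $t$, then $X$ is monotone there, and
\[
|V(t)-V(s)|^2\le|V(t)^2-V(s)^2|=2\Bigl|\int_s^tE(\tau,X)\dot X\,d\tau\Bigr|\le2I .
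\]
Otherwise apply this before the first zero and after the last one. In all cases $|V(t)-V(s)|\le2\sqrt{2I}\le C\sqrt\eta$.
\end{proof}

\section{Solvability}\label{S5}

We first solve the transport equation for a given potential.

\begin{lem}\label{linear}
Let $\eta$ be small, $T<\infty$, and let $f_0$ be admissible with $\|f_0\|_1\le1$. For each $\phi\in\cK_T$, the problem \eqref{feq} has a unique solution $f=f[\phi]\in\cX(T)$. It satisfies \eqref{supp} and \eqref{energy}. For $\phi,\tilde\phi\in\cK_T$,
\begin{equation}\label{diff}
\Bigl\|\int M^{1/2}\bigl(f[\phi]-f[\tilde\phi]\bigr)(t)\,d\xi\Bigr\|^2\le C_T\int_0^t\|(\phi-\tilde\phi)(s)\|_2^2\,ds .
\end{equation}
\end{lem}

\begin{proof}
\emph{Smooth data.} In $\R\times\R^3$ consider the open set
\[
\cO:=\{\xi_1<R+\ve/2\}\cap\bigl(\{\xi_1<-\ve/2\}\cup\{x>0,\ \xi_1>\ve/2\}\bigr).
\]
For the moment, replace $f_0$ and $h$ by arbitrary functions in $C_0^\infty(\cO)$ and $C_0^\infty([0,T]\times\cO)$. Integrating $\cD f=aEf+h$ along characteristics gives a compactly supported $C^1$ solution on $[0,T]\times\R\times\R^3$. By Lemma~\ref{drift}, a characteristic issuing from $\cO$ has $V\le R+\ve$, and at later times it has either $V<0$ throughout, or $V>0$ and $X>0$ throughout. So \eqref{supp} holds, and $f$ vanishes near $\{x=0,\ \xi_1\ge0\}$.

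To estimate $f$ we may assume that $E$ is smooth in $x$. Indeed, mollification in $x$ preserves \eqref{field}, and the corresponding solutions converge in $C^1$ with supports in a fixed compact set. Since $c<-R-\ve$, there is $\lambda\in(0,1)$ such that
\begin{equation}\label{lambda}
\beta(\xi_1+c)\le-6\lambda(1+|\xi_1|)\quad\text{for all }\xi_1\le R+\ve .
\end{equation}
Let $U:=(f,\pd_xf,\lambda\nabla_\xi f)$ and $H:=(h,\pd_xh,\lambda\nabla_\xi h)$. Differentiating the equation, we find
\[
\cD U=aEU+H+\Bigl(0,\ \pd_xE\,(af-\pd_{\xi_1}f),\ \lambda\Bigl(\frac{Ef}{2\theta}-\pd_xf\Bigr),\ 0,\ 0\Bigr).
\]
Thus $|\cD U|\le(\lambda+C\eta/\lambda)(1+|\xi_1|)|U|+|H|$. For $C\eta\le\lambda^2$, this gives $\cD|U|^2\le5\lambda(1+|\xi_1|)|U|^2+\lambda^{-1}|H|^2$. With $W:=e^{\beta(x+ct)}$ and \eqref{lambda}, we obtain
\[
\cD(W|U|^2)+\lambda(1+|\xi_1|)W|U|^2\le\lambda^{-1}W|H|^2 .
\]
Integrate over $(0,t)\times\R_+\times\R^3$. The boundary integrand $-\xi_1W|U|^2$ at $x=0$ is nonnegative, since $U=0$ there for $\xi_1\ge0$. Hence
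\begin{equation}\label{lin}
\sup_{t\le T}e^{\beta ct}\|f(t)\|_1^2+\tn{(1+|\xi_1|)^{1/2}(f,\nabla f)}^2\le C\bigl(\|f_0\|_1^2+\tn{h}_1^2\bigr).
\end{equation}

\emph{General data.} By Lemma~\ref{Fs}, the actual source $h$ belongs to $C([0,T];H^1_\beta)$, each $h(t)$ is admissible, and $\|h\|_1\le C\|\phi\|_2$. Every admissible function is a limit in $H^1_\beta$ of restrictions of functions in $C_0^\infty(\cO)$. To see this, cut it off at infinity, extend it by zero, shift its part in $\xi_1>0$ slightly to the right in $x$ and its part in $\xi_1<0$ slightly to the left, and mollify. A partition of unity in $t$ then approximates $h$ uniformly in time. By linearity and \eqref{lin}, the corresponding solutions converge in the norm on the left of \eqref{lin}. The limit solves \eqref{feq} and satisfies \eqref{supp} and \eqref{energy}. The equation shows that $(1+|\xi_1|)^{-1}\pd_tf\in C([0,T];H^0_\beta)$, so $f\in\cX(T)$.

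\emph{Differences.} Let $f,\tilde f$ be the solutions just constructed for $\phi,\tilde\phi$. By \eqref{geq}, the function $d:=\jp^2M^{1/2}(f-\tilde f)$ satisfies
\[
\cD d=2\xi_1\jp^{-2}Ed-\pd_x(\phi-\tilde\phi)\,\jp^2\pd_{\xi_1}(F^s+M^{1/2}\tilde f),
\]
with zero initial and inflow data. By Lemma~\ref{Fs}, \eqref{sob} and \eqref{energy}, the last term has norm at most $C(1+\|\tilde f\|_1)\|\phi-\tilde\phi\|_2\le C_T\|\phi-\tilde\phi\|_2$. Multiplying by $2e^{\beta x}d$, integrating, and using \eqref{supp}, we get
\[
\frac{d}{dt}\|d\|^2\le C\|d\|^2+C_T\|\phi-\tilde\phi\|_2^2 .
\]
Gronwall's inequality and $\jp^{-2}\in L^2(\R^3)$ give \eqref{diff}. For $\phi=\tilde\phi$, the same computation with the multiplier $2d$ needs no information on supports. It applies to any two solutions in $\cX(T)$, and proves uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solv}]
We use a standard truncation. The set $\cK$ is closed and convex in the Hilbert space $H^2_\beta$, so the nearest-point projection $P:H^2_\beta\to\cK$ is $1$-Lipschitz. Applying $P$ at each time, consider the map
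\[
\cK_T\to\cK_T,\qquad \phi\mapsto P\Lambda(f[\phi],\phi).
\]
By \eqref{Lip} with $k=0$ and \eqref{diff}, its Lipschitz constant for the complete metric $\sup_te^{-Lt}\|(\phi-\tilde\phi)(t)\|_2$ is at most $C_TL^{-1/2}+\frac12$. Taking $L$ large, we obtain a unique fixed point for every $T$. By uniqueness these fixed points define $\phi$ and $f=f[\phi]$ for all $t\ge0$.

Let $T_*$ be the first time at which $\|f(t)\|_1=\eta_0$, or $\infty$ if there is none. Up to that time, \eqref{bound} gives $\|\Lambda(f,\phi)\|_3\le\eta/4+\eta/2$. So $P$ has no effect, and \eqref{peq} holds. Now \eqref{bound} gives \eqref{phif}, and \eqref{Lip} with $k=1$ gives $\phi\in\cY(T)$.

Let $(\tilde f,\tilde\phi)\in\cX(T)\times\cY(T)$ be any solution, with $T\le T_*$. By Lemma~\ref{ell}, $\tilde\phi=\phi$ at $t=0$. On any interval $[0,t_1]$ where $\|\tilde\phi\|_3\le\eta$, the function $\tilde\phi$ is a fixed point of the above map. It therefore equals $\phi$ there, and in fact $\|\tilde\phi\|_3\le\eta/2$. By continuity we may take $t_1=T$, and the two solutions coincide.
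\end{proof}

\section{A Priori Estimate for the Stability}\label{S6}

We begin by choosing $\beta$ and $c$. For $0\le c<r$ let
\[
\mu_c(v):=\Bigl(\frac1{v+c}-\frac1{u+c}\Bigr)\bar F'(v),\qquad b_c:=\int\mu_c\,dv>0,\qquad B_c:=\int|\mu_c|\,dv .
\]
These numbers are continuous in $c$, and equal $b$ and $B$ at $c=0$. Condition \eqref{cond} says that $(B^2-b^2)/b<1-b$. Choose $\beta\in(0,1)$ with $\beta^2$ strictly between these two numbers, and then $c\in(0,r-2\ve)$ so small that
\begin{equation}\label{kappa}
\kappa:=\max\Bigl\{\frac{b_c}{1-\beta^2},\ \frac{B_c^2-b_c^2}{b_c\beta^2}\Bigr\}^{1/2}<1 .
\end{equation}

For functions of $(t,x)$, let $(\cdot,\cdot)$ and $(\cdot,\cdot)_1$ be the inner products of $\tn{\cdot}$ and $\tn{\cdot}_1$. Put $D_v:=\pd_t+v\pd_x$. If $v<-c$ and $w,\pd_tw,\pd_xw\in L^2(0,T;H^0_\beta)$, integration by parts gives
\begin{equation}\label{beam}
\beta|v+c|\,\tn{w}^2\le2(D_vw,w)+\|w|_{t=0}\|^2 ,
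\end{equation}
because the terms at $t=T$ and $x=0$ are nonnegative.

Given $\phi\in\cY(T)$, define for $v\le-r$
\[
q_v(t,x):=\int_0^t(\pd_x\phi)(s,x-v(t-s))\,ds,\qquad n:=-\int\bar F'(v)\,q_v\,dv .
\]
Thus $D_vq_v=\pd_x\phi$ and $q_v|_{t=0}=0$, and $n$ is the density which $\phi$ induces, to first order, in the homogeneous plasma $F_\infty$. The norm of $q_v$ in $C([0,T];H^2_\beta)\cap C^1([0,T];H^1_\beta)$ grows at most linearly in $|v|$, which justifies the computations below.

\begin{lem}\label{key}
Let $\phi\in\cY(T)$, $\phi|_{x=0}=0$ and $S:=\pd_{xx}\phi-\phi-n$. Then $\tn{\phi}_2\le C\tn{S}$.
\end{lem}

\begin{proof}
Put $p_v:=\beta|v+c|q_v$. Applying \eqref{beam} to $q_v$ and $\pd_xq_v$, we get $\tn{p_v}_1^2\le2(\pd_x\phi,p_v)_1$, that is,
\[
\tn{p_v-\pd_x\phi}_1\le\tn{\pd_x\phi}_1\quad\text{for every }v\le-r .
\]
Hence the flux
\[
J:=\int\mu_c(v)\,p_v\,dv=\frac{\beta}{|u+c|}\int(u-v)\bar F'(v)\,q_v\,dv
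\]
satisfies $\tn{J-b_c\pd_x\phi}_1\le B_c\tn{\pd_x\phi}_1$. Squaring gives
\begin{equation}\label{ball}
\tn{J}_1^2-(B_c^2-b_c^2)\tn{\pd_x\phi}_1^2\le2b_c(J,\pd_x\phi)_1 .
\end{equation}
From $D_uq_v=\pd_x\phi+(u-v)\pd_xq_v$ and $\int\bar F'\,dv=0$ we obtain the continuity equation $D_un=-\beta^{-1}|u+c|\pd_xJ$. So \eqref{beam}, applied to $n$, gives $2(\pd_xJ,n)\le-\beta^2\tn{n}^2$. Integrating by parts and using $\pd_{xx}\phi-\phi=n+S$, we find
\begin{align*}
2b_c(J,\pd_x\phi)_1&=2b_c(\pd_xJ,n+S)-2b_c\beta(J,\phi)\\
&\le-b_c\beta^2\tn{n}^2+\tn{J}_1^2+b_c^2\tn{S}^2+b_c^2\beta^2\tn{\phi}^2 .
\end{align*}
When this is inserted into \eqref{ball}, the flux cancels, leaving
\begin{equation}\label{nbound}
\tn{n}^2\le b_c\tn{\phi}^2+\frac{B_c^2-b_c^2}{b_c\beta^2}\tn{\pd_x\phi}_1^2+\frac{b_c}{\beta^2}\tn{S}^2 .
\end{equation}
On the other hand, since $\phi|_{x=0}=0$, two integrations by parts give
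\begin{equation}\label{ident}
\tn{n+S}^2=\tn{\pd_{xx}\phi-\phi}^2=(1-\beta^2)\tn{\phi}^2+2\tn{\pd_x\phi}^2+\tn{\pd_{xx}\phi}^2 .
\end{equation}
By \eqref{kappa}, \eqref{nbound} and \eqref{ident}, we have $\tn{n}\le\kappa\tn{n+S}+\beta^{-1}\tn{S}$. Therefore $(1-\kappa)\tn{n+S}\le(1+\beta^{-1})\tn{S}$, and \eqref{ident} gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori1}]
We subtract the linear response from $g=M^{1/2}f$, setting $z:=g+q_{\xi_1}\pd_{\xi_1}F_\infty$, where the second term is zero for $\xi_1>-r$. By \eqref{geq} and \eqref{peq},
\begin{gather*}
D_{\xi_1}z=-E\,\pd_{\xi_1}(M^{1/2}f)-\pd_x\phi\,\pd_{\xi_1}(F^s-F_\infty),\qquad z|_{t=0}=M^{1/2}f_0,\\
S=\int z\,d\xi+\cN(\phi).
\end{gather*}
By \eqref{supp}, $z$ vanishes unless $\xi_1\le-r+2\ve<-c$. So for almost every fixed $\xi$, \eqref{beam} gives
\[
\tn{z(\cdot,\cdot,\xi)}\le C\|z(0,\cdot,\xi)\|+C\tn{D_{\xi_1}z(\cdot,\cdot,\xi)} .
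\]
Integrate this in $\xi$, using $|E|\le C\eta$, Lemma~\ref{Fs}, and the Cauchy--Schwarz inequality with $\jp M^{1/2}\in L^2(\R^3)$. Together with Lemma~\ref{key} and \eqref{N}, this yields
\[
\tn{\phi}_2\le C\tn{S}\le C\|f_0\|+C\eta\tn{f}_1+C\eta\tn{\phi}_1 .
\]
For small $\eta$ the last term is absorbed.
\end{proof}

\section{A Priori Estimate for the Instability}\label{S7}

\begin{proof}[Proof of Proposition \ref{apriori2}]
By Lemma~\ref{drift}, the characteristic starting from a point with $x>0$ and $\xi_1\ge\ve$ satisfies $V(t)\ge\ve/2$ and $X(t)\ge x+\ve t/2$. It stays in $\{x>0,\ \xi_1>0\}$, where $F^s=0$ and hence $\cD g=0$. As $g=M^{1/2}f$ is of class $H^1$ in $(t,x,\xi)$, it is constant along almost every such characteristic. Since the flow preserves volume,
\[
(\sup M)\,\|f(t)\|^2\ge\|g(t)\|^2\ge\iint_{x>0,\ \xi_1\ge\ve}e^{\beta X(t)}g(0,x,\xi)^2\,dx\,d\xi
\ge e^{\beta\ve t/2}\|\chi(\xi_1)M^{1/2}f_0\|^2 .
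\]
This is the required bound.
\end{proof}

\appendix

\section{Verification of Condition \eqref{cond}}\label{SA}

Write $\bar F=\rho m\psi$, where $m$ is the Gaussian density with mean $u$ and variance $\theta$. Then
\[
\mu_0(v)=\frac{u-v}{uv}\bar F'(v)=\frac{(u-v)^2}{\theta uv}\bar F(v)+\frac{u-v}{uv}\rho\,m(v)\psi'(v).
\]
The first term is nonnegative. The second is supported where $u<-r-\sigma\le v\le-r$. In case (iii) it is nonnegative too, so $B=b<1$ and \eqref{cond} holds. For general $\psi$ we get
\begin{equation}\label{defect}
0\le B-b\le\frac{2\rho}{r}\,\|\psi'\|_{L^1}\,m(-r-\sigma).
\end{equation}

Now let either $\theta\to0$ with $u$ fixed, or $u\to-\infty$ with $\theta$ fixed. With $\nu$ the standard Gaussian measure,
\[
\frac1\rho=\int\psi(u+\sqrt\theta y)\,d\nu(y),\qquad
\frac{u^2b}{\rho}=\int\psi(u+\sqrt\theta y)\,\frac{u^2}{(u+\sqrt\theta y)^2}\,d\nu(y).
\]
Both integrands tend to $1$, and $|u|/|u+\sqrt\theta y|\le1+\sqrt\theta|y|/r$ wherever they are nonzero. Dominated convergence gives $\rho\to1$ and $u^2b\to1$. In both limits $u^2m(-r-\sigma)\to0$, so \eqref{defect} gives $u^2B\to1$. Consequently
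\[
\frac{B^2}{b}=\frac{1+o(1)}{u^2},
\]
which proves \eqref{cond} in cases (i) and (ii).

\begin{thebibliography}{99}

\bibitem{Badsi}
M. Badsi, \emph{Linear and non linear stability for the kinetic plasma sheath on a bounded interval}, arXiv:2407.14079.

\bibitem{BG}
M. Badsi and B. Grosse, \emph{The plasma-wall dynamic: wellposedness}, arXiv:2607.11200.

\bibitem{Bohm}
D. Bohm, \emph{Minimum ionic kinetic energy for a stable sheath}, in: The Characteristics of Electrical Discharges in Magnetic Fields (A. Guthrie and R. K. Wakerling, eds.), McGraw--Hill, New York, 1949, 77--86.

\bibitem{BT}
R. L. F. Boyd and J. B. Thompson, \emph{The operation of Langmuir probes in electro-negative plasmas}, Proc. Roy. Soc. London Ser. A \textbf{252} (1959), 102--119.

\bibitem{Gardner}
C. S. Gardner, \emph{Bound on the energy available from a plasma}, Phys. Fluids \textbf{6} (1963), 839--840.

\bibitem{HNR}
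D. Han-Kwan, T. T. Nguyen and F. Rousset, \emph{Asymptotic stability of equilibria for screened Vlasov--Poisson systems via pointwise dispersive estimates}, Ann. PDE \textbf{7} (2021), Paper No. 18.

\bibitem{HMRW}
D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein, \emph{Nonlinear stability of fluid and plasma equilibria}, Phys. Rep. \textbf{123} (1985), 1--116.

\bibitem{Kim}
C. Kim, \emph{Nonlinear asymptotic stability of inhomogeneous steady solutions to boundary problems of Vlasov--Poisson equation}, arXiv:2210.00677.

\bibitem{MV}
C. Mouhot and C. Villani, \emph{On Landau damping}, Acta Math. \textbf{207} (2011), 29--201.

\bibitem{NOS}
S. Nishibata, M. Ohnawa and M. Suzuki, \emph{Asymptotic stability of boundary layers to the Euler--Poisson equations arising in plasma physics}, SIAM J. Math. Anal. \textbf{44} (2012), 761--790.

\bibitem{Penrose}
O. Penrose, \emph{Electrostatic instabilities of a uniform non-Maxwellian plasma}, Phys. Fluids \textbf{3} (1960), 258--265.

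\bibitem{Riemann}
K.-U. Riemann, \emph{The Bohm criterion and sheath formation}, J. Phys. D: Appl. Phys. \textbf{24} (1991), 493--518.

\bibitem{Suzuki}
M. Suzuki, \emph{Asymptotic stability of stationary solutions to the Euler--Poisson equations arising in plasma physics}, Kinet. Relat. Models \textbf{4} (2011), 569--588.

\bibitem{ST}
M. Suzuki and M. Takayama, \emph{The kinetic and hydrodynamic Bohm criteria for plasma sheath formation}, Arch. Ration. Mech. Anal. \textbf{247} (2023); numbering as in arXiv:2106.15990.

\bibitem{STZ}
M. Suzuki, M. Takayama and K. Z. Zhang, \emph{Nonlinear stability and instability of plasma boundary layers}, arXiv:2208.07326.

\end{thebibliography}

\end{document}
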